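\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathfrak q}
\newcommand{\calc}{\mathcal C}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\iv}{^{-1}}
\newcommand{\ball}{\overline{B}}

\begin{document}

\title{A Short Proof of Rapid Decay for\\ Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dru\c tu and Sapir that a finitely generated relatively hyperbolic group has the Rapid Decay property exactly when its peripheral subgroups do. The proof uses only the thinness of triangles in the cusped Cayley graph and the Cauchy--Schwarz inequality. It also gives their theorem on (*)-relatively hyperbolic groups.
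\end{abstract}

\section{Introduction}

In this note $G$ is a finitely generated group with identity $1$, and $\|\cdot\|$ is the $l^2$-norm.

The \emph{Rapid Decay property} (RD) says that, up to a factor polynomial in the radius of the support, the $l^2$-norm of a function on $G$ bounds its norm as a convolution operator. It is known for its applications to the Novikov and Baum--Connes conjectures \cite{CM,L2}. Our purpose is to simplify the proof of the following result.

\begin{theorem}[Dru\c tu--Sapir \cite{DS}]\label{imain}
Suppose that $G$ is (strongly) hyperbolic relative to finitely generated subgroups $H_1,\dots,H_m$. Then RD holds for $G$ if and only if it holds for every $H_i$.
\end{theorem}

Dru\c tu and Sapir prove the theorem under a weaker hypothesis, called (*)-relative hyperbolicity. Theorem \ref{main} below contains both versions.

The proof in \cite{DS} has two parts. The geometric part, quoted from the work \cite{DS2} on tree-graded spaces, inscribes in each geodesic triangle of the Cayley graph a triangle that lies in a coset of some $H_i$ and has each corner near two of the sides. The analytic part cuts functions into spheres and sorts the terms of a convolution by the six group elements that describe the inscribed triangle. Sapir \cite{Sa} later removed the spheres and turned the sorting into a general criterion, the relative centroid property; see also the exposition in \cite{Ga}.

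The proof given here needs no inscribed triangle. To each geodesic triangle of the cusped Cayley graph we attach only a \emph{coset}, namely one whose horoball contains the usual center of the triangle. We then cut a function on $G$ into pieces indexed by pairs of cosets $(u,v)$, the piece $(u,v)$ being carried by elements that move $v$ to $u$. Each piece is automatically a two-sided translate of a function on some $H_i$, and the convolution is bounded by the trace of a product of three matrices (Lemma \ref{trace}). It remains to bound the supports of the translated pieces, and one thin quadrilateral does this (Lemma \ref{cocycle}). We use neither (*), nor bounded coset penetration, nor the fact that the $H_i$ are undistorted.

The argument owes the following to earlier work.

\begin{itemize}
\item The prototype is Haagerup's proof of RD for free groups \cite{Ha}, extended to hyperbolic groups by Jolissaint \cite{J} and de la Harpe \cite{H}.

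\item The estimate of a trace by three Hilbert--Schmidt norms comes from Lafforgue \cite[Proposition 2.3]{L1} and Chatterji--Ruane \cite[Proposition 1.7]{CR}. The latter is a criterion for free actions, stated in terms of triple intersections of sets, and it is applied in \cite{CR} when the $H_i$ have polynomial growth. Lemma \ref{trace} is its counterpart for the action on cosets, where stabilizers may be infinite.

\item The idea of reducing the convolution inequality to triangles inside cosets is that of \cite{DS}. Lemma \ref{cocycle} is a form of the well-known fact that projections to peripheral cosets are coarsely Lipschitz (see \cite{Si}); we prove it from the definition.
\end{itemize}

\section{Preliminaries}

\subsection{Property RD}\label{prel}

A \emph{length-function} on a group $\Gamma$ is a map $L\colon\Gamma\to\R_+$ with $L(1)=0$, $L(g\iv)=L(g)$ and $L(gk)\le L(g)+L(k)$. Let $\ball_L(r)=\{g\mid L(g)\le r\}$, and let $\R_+\Gamma$ be the set of finitely supported non-negative functions on $\Gamma$. For $x\in\R_+\Gamma$ we write $\|x\|_*$ for the norm of the operator $y\mapsto x*y$ on $l^2(\Gamma)$. Since $x\ge0$, this norm is the supremum of
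\[
\langle x*y,z\rangle=\sum_{g,k\in\Gamma}x(g)\,y(k)\,z(gk)
\]
over all $y,z\in\R_+\Gamma$ with $\|y\|=\|z\|=1$.

\begin{definition}\label{rd}
The group $\Gamma$ has \emph{RD with respect to $L$} if there is a polynomial $P$, with non-negative coefficients, such that $\|x\|_*\le P(r)\|x\|$ whenever $x\in\R_+\Gamma$ is supported in $\ball_L(r)$.
\end{definition}

This agrees with the definition by rapidly decreasing functions \cite[Proposition 1.4]{CR}. It suffices to test integers $r\ge1$. On a finitely generated group, every length-function is at most a multiple of any word length-function. So RD for some length-function is the same as RD for any word length-function, and we then say that the group \emph{has RD}.

We use two elementary facts.

\begin{itemize}
\item[(F1)] Translating $x$ on the left or on the right changes neither $\|x\|$ nor $\|x\|_*$.
\item[(F2)] If $x$ is supported in a subgroup $H\le\Gamma$, then $\|x\|_*$ is the same on $l^2(H)$ and on $l^2(\Gamma)$.
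\end{itemize}

The first holds because translations are unitary. The second holds because $l^2(\Gamma)$ is the orthogonal sum of the spaces $l^2(Hg)$, and $x$ acts on each of them as it does on $l^2(H)$.

\subsection{Relative hyperbolicity and property (*)}\label{relh}

\noindent\textit{Notation}: Given subgroups $H_1,\dots,H_m$ of $G$, with $m\ge1$, we let $\calc$ be the disjoint union of the sets $G/H_i$. The word \emph{coset} means an element of $\calc$. The group $G$ acts on $\calc$ on the left.

\medskip

Suppose that the $H_i$ are finitely generated. Take a finite symmetric generating set $S$ of $G$ such that $S\cap H_i$ generates $H_i$ for each $i$, and let $L$ and $L_i$ be the corresponding word length-functions on $G$ and $H_i$.

The \emph{horoball} over a coset $u\in G/H_i$ has vertices $(g,u,n)$, where $g\in u$ and $n\ge0$ is an integer. Vertical edges join $(g,u,n)$ to $(g,u,n+1)$. For $n\ge1$, horizontal edges join $(g,u,n)$ to $(g',u,n)$ when $0<L_i(g\iv g')\le2^n$. The \emph{cusped graph} $X$ is the Cayley graph of $(G,S)$ with all the horoballs attached, each $(g,u,0)$ being identified with $g$.

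The graph $X$ is locally finite, and $G$ acts on it by automorphisms. Its path metric satisfies $\dist(1,g)\le L(g)$. Every vertex lies in at least one and at most $m$ horoballs.

\begin{definition}\label{cusp}
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_m$ if $X$ is Gromov hyperbolic.
\end{definition}

This is the Groves--Manning form of Gromov's definition, and it is equivalent to the other usual definitions of strong relative hyperbolicity \cite[Theorem 3.25]{GM}, \cite[Theorem 5.1]{Hr}.

Hyperbolicity gives an integer $\delta$ with the following two properties, for geodesic triangles whose corners are vertices of $X$.

\begin{itemize}
\item[(T1)] Every vertex of a side is within $\delta$ of a vertex of another side.
\item[(T2)] Every side has a vertex that is within $\delta$ of a vertex of each of the other two sides.
\end{itemize}

Here (T2) follows from (T1), after increasing $\delta$ by $1$, by walking along the side from one end to the other.

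In the next definition the $H_i$ are arbitrary subgroups.

\begin{definition}[\cite{DS}]\label{star}
The group $G$ is \emph{(*)-relatively hyperbolic} with respect to $H_1,\dots,H_m$ if there are a Cayley graph of $G$ (for a finite generating set) and integers $\sigma,\delta$ such that every geodesic triangle in this graph admits a coset $u$ with the following properties.
\begin{itemize}
\item[($*_1$)] The closed $\sigma$-neighborhood of $u$ meets all three sides.
\item[($*_2$)] The two sides issuing from any corner first meet this neighborhood at points less than $\delta$ apart.
\end{itemize}
\end{definition}

\section{Proof of the main result}

\begin{theorem}\label{main}
Assume that we are in one of the following cases.
\begin{itemize}
\item[(i)] $G$ is hyperbolic relative to finitely generated subgroups $H_1,\dots,H_m$, and $L$, $L_i$ are the word length-functions of Section \ref{relh}.
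\item[(ii)] $G$ is (*)-relatively hyperbolic with respect to $H_1,\dots,H_m$, $L$ is the word length-function of the Cayley graph in Definition \ref{star}, and $L_i$ is the restriction of $L$ to $H_i$.
\end{itemize}
Then $G$ has RD if and only if each $H_i$ has RD with respect to $L_i$.
\end{theorem}

Case (i) is Theorem \ref{imain}, and case (ii) is \cite[Theorem 3.1]{DS}. In both cases $L\le L_i$ on $H_i$, so the ``only if'' part follows from (F2). From now on we assume that each $H_i$ has RD with respect to $L_i$, and we let $P$ be a polynomial that works for all $i$.

\medskip

\noindent\textit{Notation}: Let $X$ be the cusped graph in case (i) and the Cayley graph in case (ii). In each coset $u$ choose an element $t_u$ closest to $1$ in $X$. For $g\in G$ and $u\in G/H_i$, both $t_u$ and $g\,t_{g\iv u}$ lie in $u$. Hence
\[
c(g,u)=t_u\iv\, g\, t_{g\iv u}
\]
belongs to $H_i$. We write $|c(g,u)|$ for its length with respect to $L_i$.

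\medskip

The first lemma contains all the analysis.

\begin{lemma}\label{trace}
Let $r,R,N\ge0$. Suppose that each $g\in G$ is assigned a set $I(g)$ of at most $N$ cosets, so that for every $g\in\ball_L(r)$:
\begin{itemize}
\item[(a)] $I(g)\cap gI(k)\cap I(gk)\ne\emptyset$ for all $k\in G$;
\item[(b)] $|c(g,u)|\le R$ for all $u\in I(g)$.
\end{itemize}
Then $\|x\|_*\le N^{3/2}P(R)\,\|x\|$ for every $x\in\R_+G$ supported in $\ball_L(r)$.
\end{lemma}

\begin{proof}
For $f\in\R_+G$ and $u,v\in\calc$, let $f_{uv}$ be $f$ multiplied by the indicator function of the set
\[
\{g\in G\mid u\in I(g),\ g\iv u=v\}.
\]
An element $g$ lies in one such set for each $u\in I(g)$, so
\begin{equation}\label{pieces}
\sum_{u,v}\|f_{uv}\|^2\le N\|f\|^2 .
\end{equation}
If $g$ is in the support of $x_{uv}$, then $t_u\iv g\,t_v=c(g,u)$. By (b), a two-sided translate of $x_{uv}$ is therefore supported in the ball $\ball_{L_i}(R)$ of some $H_i$. So (F1) and (F2) give $\|x_{uv}\|_*\le P(R)\|x_{uv}\|$.

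Let $y,z\in\R_+G$. Given $g\in\ball_L(r)$ and $k\in G$, take $u$ in the intersection (a), and put $v=g\iv u$ and $w=k\iv v$. Then
\[
x(g)\,y(k)\,z(gk)=x_{uv}(g)\,y_{vw}(k)\,z_{uw}(gk).
\]
Since all terms are non-negative,
\begin{align*}
\langle x*y,z\rangle
&\le\sum_{u,v,w}\langle x_{uv}*y_{vw},z_{uw}\rangle
\le P(R)\sum_{u,v,w}\|x_{uv}\|\,\|y_{vw}\|\,\|z_{uw}\|\\
&\le P(R)\Big(\sum_{u,v}\|x_{uv}\|^2\Big)^{1/2}
\Big(\sum_{v,w}\|y_{vw}\|^2\Big)^{1/2}
\Big(\sum_{u,w}\|z_{uw}\|^2\Big)^{1/2}.
\end{align*}
The last step is the Cauchy--Schwarz inequality, applied first in $v$ and then in $(u,w)$. Now use (\ref{pieces}) for $x$, $y$ and $z$.
\end{proof}

\begin{lemma}\label{cocycle}
In case (i) there is a constant $C$ such that $|c(g,u)|\le C\,L(g)$ for all $g\in G$ and $u\in\calc$.
\end{lemma}

\begin{proof}
Since $c(gk,u)=c(g,u)\,c(k,g\iv u)$, it is enough to bound $|c(s,u)|$ uniformly for $s\in S$ and $u\in\calc$. We have $c(s,u)=a\iv b$, where $a=t_u$ is a point of $u$ closest to $1$, and $b=s\,t_{s\iv u}$ is a point of $u$ closest to $s$.

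Take $n$ so large that $(a,u,n)$ and $(b,u,n)$ are equal or adjacent. Let $\alpha$ be a geodesic from $1$ to $a$ followed by the vertical path to $(a,u,n)$. Let $\beta$ be a geodesic from $s$ to $b$ followed by the vertical path to $(b,u,n)$. Any path from an element of $G$ to one of these two endpoints must pass through $u$ and then take at least $n$ more steps. Hence $\alpha$ and $\beta$ are geodesics.

They are opposite sides of a quadrilateral whose other sides have length at most $1$. Cutting it along a diagonal and using (T1) twice, we find a vertex $p$ of $\beta$ with $\dist(a,p)\le2\delta+1$. Thus $\dist(s,p)$ differs from $\dist(1,a)$ by at most $2\delta+2$. Also $\dist(1,a)=\dist(1,u)$ differs from $\dist(s,b)=\dist(s,u)$ by at most $1$. As $p$ and $b$ both lie on $\beta$, we get $\dist(p,b)\le2\delta+3$. Therefore
\[
\dist(1,c(s,u))=\dist(a,b)\le4\delta+4 .
\]
Since $X$ is locally finite, $c(s,u)$ takes only finitely many values.
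\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $r\ge1$. For each $g\in G$ choose a geodesic $\q_g$ from $1$ to $g$ in $X$. Let $V_g$ be the set of its vertices at distance at most $r+\delta$ from $1$. This set has at most $r+\delta+1$ elements, however long $g$ is. We shall apply Lemma \ref{trace} with $N$ and $R$ linear in $r$, which gives RD.

To check (a), we take $g\in\ball_L(r)$ and $k\in G$, and consider the geodesic triangle $\Delta$ with sides $\q_g$, $g\q_k$ and $\q_{gk}$. The side $\q_g$ has length at most $r$. Hence a point within $\delta$ of $\q_g$ is within $r+\delta$ of both $1$ and $g$.

\medskip

\noindent\textit{Case (i).} Let $I(g)$ be the set of cosets whose horoball is at distance at most $\delta$ from $V_g$.

Consider a ball of radius $\delta$ about a vertex of $X$. If it contains no element of $G$, it meets just one horoball. Otherwise it lies in a translate of the finite ball of radius $2\delta$ about $1$. So the number of horoballs it meets is at most a constant $K$, and we can take $N=K(r+\delta+1)$.

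By (T2), some vertex $p$ of $\q_g$ is within $\delta$ of a vertex $p'$ of $g\q_k$ and of a vertex $p''$ of $\q_{gk}$. Then $p\in V_g$, $p'\in gV_k$ and $p''\in V_{gk}$. Any coset whose horoball contains $p$ thus lies in $I(g)\cap gI(k)\cap I(gk)$, which is (a). Lemma \ref{cocycle} gives (b) with $R=Cr$.

\medskip

\noindent\textit{Case (ii).} Let $I(g)$ be the set of cosets at distance at most $\sigma$ from $V_g$. We can take $N=K(r+\delta+1)$, now with $K=m\,|\ball_L(\sigma)|$.

Let $u$ be the coset that Definition \ref{star} provides for $\Delta$. By ($*_1$), $u\in I(g)$. By ($*_2$), the sides $g\q_k$ and $\q_{gk}$ first meet the $\sigma$-neighborhood of $u$ within $\delta$ of $\q_g$, hence within $r+\delta$ of their starting points. So $u\in gI(k)\cap I(gk)$, which is (a).

Finally, if $g\in\ball_L(r)$, then every $u\in I(g)$ is within $r+\sigma$ of both $1$ and $g$. Hence $t_u$ and $t_{g\iv u}$ have length at most $r+\sigma$, and (b) holds with $R=3r+2\sigma$.
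\end{proof}

\begin{remark}
With one more step, case (ii) holds with ($*_2$) omitted: it is enough that every geodesic triangle have a coset within $\sigma$ of its three sides.

To see this, let $I(g)$ be the set of cosets within $\sigma$ of $\q_g$ if $L(g)\le2r$, and the empty set otherwise. Then $N$ can be taken linear in $r$, (b) holds as before, and ($*_1$) gives (a) for $k\in\ball_L(r)$. The proof of Lemma \ref{trace} uses (a) only for $k$ in the support of $y$. Taking $z=x*y$, we obtain constants $A,e\ge1$ such that
\[
\|x*y\|\le Ar^e\|x\|\,\|y\|
\]
whenever $x,y\in\R_+G$ are \emph{both} supported in $\ball_L(r)$.

This inequality implies RD by repeated squaring. Put $\check x(g)=x(g\iv)$, and suppose first that $x=\check x$. The $2^n$-th convolution power $x_n$ of $x$ is supported in $\ball_L(2^nr)$, so $\|x_{n+1}\|\le A(2^nr)^e\|x_n\|^2$. By the spectral theorem and the faithfulness of the canonical trace, $\|x_n\|^{1/2^n}$ tends to $\|x\|_*$. Therefore
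\[
\|x\|_*\le\|x\|\prod_{n\ge0}\big(A(2^nr)^e\big)^{1/2^{n+1}}=A(2r)^e\|x\| .
\]
For general $x\in\R_+G$, use $\|x\|_*\le\|x+\check x\|_*$ and $\|x+\check x\|\le2\|x\|$.
\end{remark}

\end{document}
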